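\documentclass[prb,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bn}{{\bf n}}
\newcommand{\be}{{\bf e}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bB}{{\bf B}}
\begin{document}

\title{Inter-Valley Exchange and the Long-Range Spin Coupling of Donors in Silicon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective mass calculations of the exchange coupling between donors in silicon usually discard the rapidly oscillating terms of the Coulomb integrals. We determine exactly the orientations for which this is justified at large separation. Let $X\ge Y\ge Z\ge0$ be the components of the separation along the cubic axes, and let $\gamma$ be the anisotropy parameter of a valley. For $Z\le\gamma Y$ the discarded Heitler-London terms are asymptotically small. For $Z>\gamma Y$ they are exponentially larger than the retained ones, and we evaluate them in closed form. The coupling is then ferromagnetic and free of valley oscillations, and its amplitude depends on the periodic parts of the Bloch functions. We prove that the sign, the longer range and the absence of oscillations persist for the exact eigenvalues of a six-valley model with central cells and a short-range inter-valley repulsion, and we find the exact power-law prefactor. With the effective masses of silicon, the accepted asymptotic law and its singlet ground state are thereby replaced for 77\% of all directions, including [111].
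\end{abstract}
\maketitle

\section{Introduction}

The exchange interaction between donor electrons provides the two-qubit coupling in the Kane quantum computer \cite{Kane} and in many related proposals. In silicon, interference between the six conduction band minima makes this coupling oscillate with the donor separation $\bR$ \cite{Andres,KHD}.

Wellard {\it et al.} \cite{Wellard} evaluated the Heitler-London integrals with the full Bloch functions and found that the periodic parts made no visible difference. Their explanation was that every term carrying an inter-valley or reciprocal lattice wave vector averages away, whatever the orientation of the pair. Later work added realistic central cells \cite{Pica,Gamble}, identified favourable placement directions \cite{Voisin}, and treated correlation numerically by configuration interaction \cite{Joecker,Tankasala}. The rule that each electron keeps its valley in the two-electron integrals has remained standard in effective mass theory \cite{Pica,Voisin,Joecker}.

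The Heitler-London method is itself unreliable at large separation \cite{Herring}. The most complete asymptotic theory for donors that we know of is that of Gor'kov and Krotkov \cite{GK}, who extended the surface integral method \cite{GP,HF} to anisotropic valleys. They too omit the oscillating terms. They obtain a singlet ground state and a coupling equal to a power of $R$ times $e^{-2d}$, where $e^{-d}$ is the decay over the distance $\bR$ of the slowest single-valley envelope.

In this article we show that, for most orientations, an omitted term eventually dominates. The two electrons tunnel in \emph{different} valleys, each along a direction in which it is light, and meet away from the inter-donor axis. There the Coulomb interaction interchanges their valleys. The large momentum transfer costs a small factor independent of $R$, whereas the bent path gains a factor exponential in $R$.

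The inter-valley Coulomb matrix element is not new. It has been estimated for silicon quantum dots \cite{Culcer} and is known as a Hund's coupling in other multi-valley materials \cite{Hund}. That scattering under a barrier can alter a decay law is familiar from hopping conduction \cite{Shklovskii}. What we add is that this matrix element sets the range and sign of donor exchange, together with the precise set of directions in which it does so.

Section~\ref{sec:wf} describes the donor wave function and solves the underlying geometrical problem. In Section~\ref{sec:hl} we treat the Heitler-London integrals with the full Bloch structure, obtaining Eqs.~(\ref{HLmain})--(\ref{HLsafe}). Section~\ref{sec:corr} removes the Heitler-London approximation and establishes our main result, Eq.~(\ref{main}). Section~\ref{sec:fab} discusses donor placement and the size of the effect.

\section{The donor electron wave function}
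\label{sec:wf}

We set $\hbar=e^2/4\pi\epsilon=1$ and define $J=(E_{\rm triplet}-E_{\rm singlet})/4$. The donors are at $0$ and $\bR=(X,Y,Z)$. All limits are taken as $R\to\infty$ with $\bR-R\bn$ bounded, for a fixed unit vector $\bn$. We label the axes so that $n_x\ge n_y\ge n_z\ge0$. The letters $c,C$ denote positive constants independent of $R$, and $f\asymp g$ means $cg\le f\le Cg$.

The minima $\bk_\mu$, $\mu=\pm x,\pm y,\pm z$, lie on the cubic axes at $k_0=0.85\times2\pi/a$, with $a=5.43$~\AA. Their Bloch functions are $\phi_\mu=e^{i\bk_\mu\cdot\br}u_\mu(\br)$. The envelope in valley $\mu$ decays as $e^{-d_\mu(\br)}$, where
\begin{equation}
d_{\pm z}(\br)=\kappa\sqrt{x^2+y^2+z^2/\gamma},\qquad 0<\gamma<1,
\end{equation}
and similarly for the other axes. We use two descriptions of the donor.

The first is the Kohn-Luttinger function \cite{KL} employed in Ref.~\onlinecite{Wellard},
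\begin{equation}
\Psi(\br)=N\sum_\mu F_\mu(\br)\phi_\mu(\br),\qquad
F_\mu=\Big(\frac{\kappa^3}{6\pi\sqrt\gamma}\Big)^{1/2}e^{-d_\mu}.
\label{KL}
\end{equation}
Here $1/\kappa=a_\perp=25.09$~\AA\ and $\gamma=(a_\parallel/a_\perp)^2=0.331$. The $u_\mu$ have unit mean square and absolutely summable Fourier coefficients, and are related by the crystal symmetry. We take $\phi_{-\mu}=\phi_\mu^*$, so that $\Psi$ is real. The constant $N$ normalises it.

The second is the exact ground state $(\psi_\mu)$, of energy $-E_B$, of the six-valley Hamiltonian
\begin{equation}
h=-\tfrac12\,{\rm diag}\big(\nabla\cdot M_\mu^{-1}\nabla\big)+U(\br),
\label{h}
\end{equation}
with mass tensors $M_\mu$. Now $\kappa=\sqrt{2m_\perp E_B}$ and $\gamma=m_\perp/m_\parallel=0.208$. The potential is a bounded real symmetric matrix, equal to $-1/r$ outside a central cell of radius $r_0$. We assume that its off-diagonal elements are non-positive, and negative near the origin. This is the sign appropriate to phosphorus: a first-order fit to the $1s$ binding energies 45.6, 33.9 and 32.6~meV gives valley-orbit elements of $-2.2$ and $-1.5$~meV. The sign condition makes $e^{-th}$ positivity improving. The ground state is therefore non-degenerate, with positive continuous components \cite{RS}. We write $\Delta$ for the gap above it.

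For $r\ge r_0$ its tail obeys
\begin{equation}
\psi_\mu(\br)\asymp r^{\eta_\mu-1}e^{-d_\mu(\br)},\qquad
\eta_\mu=\frac{d_\mu(\br)}{2E_Br},
\label{tail}
\end{equation}
which is the form given in Ref.~\onlinecite{GK}. To verify it, rescale the coordinates so that $|{\bf y}|=d_\mu(\br)$. Outside the cell $\mathcal L\psi_\mu=0$, where $\mathcal L=-\nabla_y^2+1-2\eta_\mu/y$ and $\eta_\mu$ depends only on direction. For $g=y^{\eta_\mu-1}e^{-y}$ one finds
\[
\mathcal L(gy^{-b})=gy^{-b}\big[-2b/y+O(y^{-2}\ln^2y)\big].
\]
At large $y$, therefore, $g(1-y^{-1/2})$ is a supersolution and $g(1+y^{-1/2})$ is a subsolution. The maximum principle gives Eq.~(\ref{tail}).

In either description, the product of envelopes on the two donors is governed by $\varphi_{\mu\nu}(\br)=d_\mu(\br)+d_\nu(\bR-\br)$. Two exponents compete:
\begin{equation}
d=\min_\mu d_\mu(\bR),\qquad D=\min_{\mu,\nu,\br}\varphi_{\mu\nu}(\br)\le d .
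\end{equation}
We evaluate them for $X\ge Y\ge Z\ge0$, where $d=d_z(\bR)$. For each axis $j$, $d_j(\br)$ is the maximum of $\bp\cdot\br$ over the ellipsoid
\[
\mathcal E_j=\{\bp:\ p^2-(1-\gamma)p_j^2\le\kappa^2\}.
\]
Hence $\varphi_{ij}\ge\bp\cdot\bR$ for every $\bp$ in $\mathcal E_i\cap\mathcal E_j$.

If $Z\le\gamma Y$, the vector $\bp=\nabla d_z(\bR)\propto(X,Y,Z/\gamma)$ has $p_z\le p_y\le p_x$. It lies in all three ellipsoids and satisfies $\bp\cdot\bR=d$, so $D=d$.

If $Z>\gamma Y$, we claim that
\begin{equation}
D=\kappa\sqrt{X^2+\frac{(Y+Z)^2}{1+\gamma}},\qquad
d^2-D^2=\frac{\kappa^2(Z-\gamma Y)^2}{\gamma(1+\gamma)}>0 .
\label{D}
\end{equation}
For the moment let $D$ stand for this expression, and put
\begin{equation}
W=\frac{Y+Z}{1+\gamma},\quad \be_z=(X,W,\gamma W),\quad \be_y=(X,\gamma W,W),\quad
\alpha=\frac{Y-\gamma Z}{(1-\gamma)(Y+Z)} .
\end{equation}
The vector $\bp=\kappa^2(X,W,W)/D$ lies on the boundary of both $\mathcal E_y$ and $\mathcal E_z$, and $\bp\cdot\bR=D$. Thus $\varphi_{zy}\ge D$. On the other hand $0<\alpha<1$, $\bR=\alpha\be_z+(1-\alpha)\be_y$ and $d_z(\be_z)=d_y(\be_y)=D$. Equality therefore holds at the meeting point $\br_*=\alpha\be_z$.

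The same two arguments apply to the other pairs of axes. For $\{x,z\}$ the minimum is $d$ unless $Z>\gamma X$, and for $\{x,y\}$ it is $d_y(\bR)\ge d$ unless $Y>\gamma X$. In the remaining cases the squared minima exceed $D^2$ by
\[
\frac{\kappa^2(X-Y)[2Z-\gamma(X+Y)]}{1+\gamma}
\quad\text{and}\quad
\frac{\kappa^2(X-Z)[2Y-\gamma(X+Z)]}{1+\gamma},
\]
respectively, and both square brackets are positive. Two valleys on the same axis give at least $d$ by the triangle inequality. This proves Eq.~(\ref{D}).

We call a direction \emph{oblique} if $n_z>\gamma n_y$. For such a direction $d-D\ge cR$. We call an ordered pair $(\mu,\nu)$ \emph{minimal} if it attains $D$ when $\bR\parallel\bn$. For $n_x>n_y$ the minimal pairs are the eight with axes $\{y,z\}$. When $n_x=n_y$ their mirror images are minimal too.

The Hessian of $d_z$ at $\br_*$ is $[\kappa^2{\rm diag}(1,1,1/\gamma)-\bp\bp^T]/\alpha D$. That of $d_y$ at $\bR-\br_*$ is $[\kappa^2{\rm diag}(1,1/\gamma,1)-\bp\bp^T]/(1-\alpha)D$. Their sum is a diagonal matrix minus one of rank one, with determinant
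\begin{equation}
\det\varphi_{zy}''(\br_*)=\frac{\kappa^8(1-\gamma)^2(Y+Z)^2}{\gamma^2(1+\gamma)\alpha^2(1-\alpha)^2D^5}>0 .
\label{det}
\end{equation}
Since $\varphi_{zy}$ is convex, its minimum is unique, and $e^{-\varphi_{zy}}$ has a Gaussian peak of width of order $\sqrt R$. The peak lies at a distance of order $R$ from both donors.

\section{The Heitler-London formalism}
\label{sec:hl}

Let $\bR$ be a lattice vector and let $\rho(\br)=\Psi(\br)\Psi(\br-\bR)$. With each $\Psi$ treated as an eigenstate of its own donor, as is usual, the Heitler-London coupling is
\begin{equation}
J_{\rm HL}=\frac{S^2I-K+SL-S^2/R}{2(1-S^4)} .
\label{HL}
\end{equation}
Here $I=O(R^{-2})$ is the electrostatic interaction of the two neutral donors, and
\[
S=\int\rho\,d\br,\qquad
L=\int\rho\Big(\frac1r+\frac1{|\br-\bR|}\Big)d\br,\qquad
K=\iint\frac{\rho(\br_1)\rho(\br_2)}{r_{12}}\,d\br_1d\br_2 .
\]
Write $u_\mu^*u_\nu=\sum_\bG c_{\mu\nu}(\bG)e^{i\bG\cdot\br}$ and $f_{\mu\nu}(\br)=F_\mu(\br)F_\nu(\br-\bR)$. Then
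\begin{equation}
\rho=N^2\sum_{\mu,\nu,\bG}e^{-i\bk_\nu\cdot\bR}c_{\mu\nu}(\bG)f_{\mu\nu}(\br)e^{i\bQ\cdot\br},
\qquad \bQ=\bk_\nu-\bk_\mu+\bG .
\label{rho}
\end{equation}
Distinct values of $\bQ$ are separated by a fixed minimum distance, and $\bQ=0$ only for $\mu=\nu$, $\bG=0$. The standard approximation $J_0$ replaces $\rho$ by its $\bQ=0$ part $\rho_0$. The bounds below are uniform in $\bG$ and can be summed against $|c_{\mu\nu}(\bG)|$.

Consider first an oblique direction. For each minimal pair, let $g_{\mu\nu}$ be $f_{\mu\nu}$ multiplied by a smooth cutoff around its peak, of radius $cR$ and excluding both donors. The rest of $\rho$ has $L^1$ and $L^\infty$ norms $O(e^{-D-cR})$, and contributes $O(e^{-2D-cR})$ to Eq.~(\ref{HL}). Within the cutoff we have
\[
\varphi\ge D-C+c|\br-\br_*|^2/R,\qquad |\nabla\varphi|\le C|\br-\br_*|/R,
\]
and the derivatives of order $m\ge2$ are $O(R^{1-m})$. Each derivative of $g_{\mu\nu}$ therefore gains a factor $R^{-1/2}$ in the $L^1$ norm. For every $m$, the Fourier transform satisfies
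\begin{equation}
|\tilde g_{\mu\nu}(\bk)|\le C_mR^{3/2}e^{-D}(1+k\sqrt R)^{-m}.
\label{ft}
\end{equation}
The same holds after multiplying $g_{\mu\nu}$ by $1/r$ or $1/|\br-\bR|$. Minimal pairs have $\bQ\ne0$, so $S$ and $L$ are $O(R^{-m}e^{-D})$ for every $m$. On this scale the oscillating terms do average away in the one-electron integrals.

They do not average away in
\[
K=\int\frac{d\bk}{(2\pi)^3}\,\frac{4\pi}{k^2}\,|\tilde\rho(\bk)|^2 ,
\]
because each term is multiplied by its own complex conjugate. By Eq.~(\ref{ft}), two terms with different $\bQ$ contribute $O(R^{-m}e^{-2D})$. Two terms $g,g'$ with the same $\bQ$ contribute their coefficients times $(4\pi/Q^2)\int gg'\,d\br+O(Re^{-2D})$.

Because $0.85$ and $1.7$ are not integers, the only minimal pair that shares values of $\bQ$ with $(\mu,\nu)$ is $(-\nu,-\mu)$. This cross term is negligible, since $f_{\mu\nu}f_{-\nu,-\mu}=f_{\mu\mu}f_{\nu\nu}\le Ce^{-2d}$. In the diagonal terms the phases $e^{-i\bk_\nu\cdot\bR}$ cancel, and $\int g^2d\br\asymp R^{3/2}e^{-2D}$. We obtain
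\begin{equation}
J_{\rm HL}=-\frac{N^4\Lambda}{2}\sum_{\mu\perp\nu}\int f_{\mu\nu}^2\,d\br\;\big[1+O(R^{-1/2})\big],
\qquad
\Lambda=\sum_\bG\frac{4\pi|c_{zy}(\bG)|^2}{|\bk_y-\bk_z+\bG|^2}>0 .
\label{HLmain}
\end{equation}
Cubic symmetry makes $\Lambda$ the same for all perpendicular pairs. For $n_x>n_y$, Laplace's method and Eq.~(\ref{det}) give
\begin{equation}
J_{\rm HL}=-\frac{N^4\Lambda\kappa^2\sqrt{1+\gamma}}{9\sqrt\pi\,(1-\gamma)}\,
\frac{\alpha(1-\alpha)}{Y+Z}\,D^{5/2}e^{-2D}\,\big[1+O(R^{-1/2})\big].
\label{HLclosed}
\end{equation}
If $n_x=n_y$ one adds the same expression with $X\leftrightarrow Y$, and along [111] also the one with $X\leftrightarrow Z$.

Since $|J_0|$ is at most a power of $R$ times $e^{-2d}$, the standard approximation misses an exponentially larger term. We also see that setting $u_\mu=1$ is not equivalent to dropping the oscillating terms. The former keeps Eq.~(\ref{HLmain}) but replaces $\Lambda$ by $2\pi/k_0^2$, while the latter removes it altogether.

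Now let the direction be non-oblique, as are [100] and [110]. The vector $\bp=\nabla d_z(\bn)$ lies in every ellipsoid, so $b_\mu(\br)=d_\mu(\br)-\bp\cdot\br$ is non-negative. It is also homogeneous of degree one and smooth away from the origin, whence $|\nabla b_\mu|^2\le Cb_\mu/r$. The ellipsoids have positive curvature, so $b_\mu\ge cr|\hat\br-{\bf m}_\mu|^2$ for some unit vector ${\bf m}_\mu$.

Put $b=b_\mu(\br)+b_\nu(\bR-\br)$ and $\ell=\min(r,|\br-\bR|)$. As $\varphi_{\mu\nu}=d+b+O(1)$, every $f=f_{\mu\nu}$ obeys
\[
f\le Ce^{-d-b},\qquad |\nabla f|\le C\ell^{-1/2}e^{-d-b/2}.
\]
The angular integral of $e^{-b/2}$ about the nearer donor is $O(1/(1+\ell))$, and $b\ge c\ell$ for $\ell>CR$. Hence $\int\ell^{-q}e^{-b/2}d\br$ is $O(R^{2-q})$ for $0\le q<2$ and $O(\ln R)$ for $q=2$. For $\bQ\ne0$ we use
\[
iQ^2fe^{i\bQ\cdot\br}=\bQ\cdot\nabla(fe^{i\bQ\cdot\br})-e^{i\bQ\cdot\br}\,\bQ\cdot\nabla f .
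\]
In units of $e^{-d}$, these relations give
\[
S_0=O(R^2),\quad S-S_0=O(R^{3/2}),\quad L_0=O(R),\quad L-L_0=O(R^{1/2}).
\]

Define the Coulomb norm by $K=\|\rho\|_{\rm C}^2$. It satisfies $\|\partial_jg\|_{\rm C}\le\sqrt{4\pi}\|g\|_2$, and $\|g\|_{\rm C}\le C\|g\|_{6/5}$ by the Hardy-Littlewood-Sobolev inequality. Thus $\|\rho_0\|_{\rm C}=O(R^{5/3}e^{-d})$, and
\[
\|\rho-\rho_0\|_{\rm C}\le C\sum_{\mu,\nu}\big(\|f_{\mu\nu}\|_2+\|\nabla f_{\mu\nu}\|_{6/5}\big)=O(R^{7/6}e^{-d}).
\]
Collecting terms, we find for every non-oblique direction
\begin{equation}
J_{\rm HL}-J_0=O(R^{17/6}e^{-2d}).
\label{HLsafe}
\end{equation}
For comparison, $S_0=\frac{N^2}{3}\sum_j\cos(k_0R_j)(1+d_j+d_j^2/3)e^{-d_j}$ with $d_j=d_j(\bR)$, so the retained term $S_0^2/R$ has an amplitude of order $R^3e^{-2d}$. The discarded terms are therefore asymptotically small compared with this amplitude if and only if $n_z\le\gamma n_y$.

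\section{The correlated two-electron problem}
\label{sec:corr}

The Heitler-London method predicts a spurious triplet ground state even for two distant hydrogen atoms \cite{Herring}. The sign in Eq.~(\ref{HLmain}) must therefore be tested against exact eigenvalues.

Let $P$ interchange the positions and valleys of the two electrons. Singlets have $P=\sigma=+1$ and triplets have $P=\sigma=-1$. Let $\Pi$ project onto pairs of perpendicular valleys. On slowly varying envelopes, the process responsible for Eq.~(\ref{HLmain}) acts as $\Lambda\delta(\br_{12})\Pi$ times the interchange of valley labels. At $\br_1=\br_2$ that interchange is $P$, so the interaction is $\sigma\Lambda\delta(\br_{12})\Pi$. We spread the delta function over a distance $r_0$ and take, in the sector $P=\sigma$,
\begin{equation}
H_\sigma=\sum_{i=1,2}\big[h+\Theta U(\br-\bR)\Theta^\dagger\big]_i+\frac1R
+V_d(r_{12})+\sigma V_x(r_{12})\Pi+V_c^\sigma(\br_{12}).
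\label{H}
\end{equation}
The terms are as follows.
\begin{itemize}
\item $\Theta$ is any diagonal matrix of phases. For donors on the same sublattice it is ${\rm diag}(e^{-i\bk_\mu\cdot\bR})$. It is the only source of valley oscillations.
\item The direct repulsion $V_d$ is bounded and equals $1/r_{12}$ for $r_{12}>r_0$.
\item The inter-valley exchange satisfies $0\le V_x\le V_d$, vanishes for $r_{12}>r_0$, and has a positive integral, however small. The upper bound is mild: $2\pi/k_0^2=6.5$~\AA$^2$, while $1/r$ integrates to $185$~\AA$^2$ over a ball of radius $a$.
\item $V_c^\sigma$ allows for the other processes that conserve crystal momentum, $(\mu,-\mu)\to(\nu,-\nu)$. It is any bounded Hermitian matrix that acts only on coaxial pairs, commutes with $P$, vanishes for $r_{12}>r_0$, and leaves $V_d+V_c^\sigma\ge0$.
\end{itemize}

Let $E_\sigma$ be the exact lowest eigenvalue in each sector, so that $J=(E_--E_+)/4$. We shall prove the following.

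\emph{For every oblique direction, all sufficiently large $R$ and all $\Theta$, the ground state is a triplet and}
\begin{equation}
-J\asymp R^{\beta}e^{-2D},\qquad
\beta=\frac{D}{E_B}\Big(\frac2{|\be_z|}-\frac1{|\be_z+\be_y|}\Big)-\frac52 .
\label{main}
\end{equation}
\emph{Changing $\Theta$ alters $J$ only by a relative amount $O(e^{-cR})$. For every other direction, $J=O(e^{-2d+\varepsilon R})$ for each $\varepsilon>0$.}

The exponent $\beta$ is homogeneous of degree zero in $\bR$ and may be evaluated at $\bn$. The proof has four steps.

\emph{A reference problem.} Fix a small $\varepsilon>0$. Let $h_1$ be the single-donor Hamiltonian for electron 1 on the first donor, and $h_2$ that for electron 2 on the second. For $-1\le\lambda\le1$ define, with no symmetry restriction,
\begin{gather*}
H'_\lambda=h_1+h_2+V_\lambda+V_R,\qquad V_\lambda=V_d+\lambda V_x\Pi\ge0,\\
V_R=\frac1R-\frac1{\max(|\br_1-\bR|,\varepsilon R)}-\frac1{\max(r_2,\varepsilon R)} .
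\end{gather*}
Both interactions are diagonal in the valleys. A phase rotation of electron 2 thus removes $\Theta$ without changing the modulus of any component. The lowest eigenvalue $E'_\lambda$ is independent of $\Theta$, and we set $\Theta=1$ when studying $H'_\lambda$.

Let $\Phi^0=\psi_\mu(\br_1)\psi_\nu(\br_2-\bR)$. We have $V_\lambda+V_R\ge-C/R$, and its expectation in $\Phi^0$ is $O(1/R)$. By the min-max principle $E'_\lambda=-2E_B+O(1/R)$, the gap above it exceeds $\Delta/2$, and the ground state $\Phi_\lambda$ has overlap with $\Phi^0$ tending to one. Consequently
\[
\Phi_\lambda=\frac{e^{-t_1(H'_\lambda-E'_\lambda)}\Phi^0}{\langle\Phi_\lambda|\Phi^0\rangle}+\chi,
\qquad\|\chi\|\le2e^{-\Delta t_1/2}.
\]
We choose $t_1$ to be a sufficiently large multiple of $R$ that $\|\chi\|\le e^{-3d}$.

The operators $\psi^{-1}e^{-t(h+E_B)}\psi$ preserve positivity and constants. They define a Markov process in which an electron diffuses, changing valley only inside its central cell. Let $\mathbb E$ denote the expectation for two independent such processes, one on each donor, started at $(\br_1,\mu;\br_2,\nu)$. Both $t_1V_R$ and $t_1(E'_\lambda+2E_B)$ are bounded. The Feynman-Kac formula \cite{Simon} then gives, pointwise and uniformly in $\lambda$,
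\begin{equation}
\Phi_\lambda-\chi\asymp\Phi^0\,\Gamma,\qquad
\Gamma=\mathbb E\exp\Big(-\int_0^{t_1}V_\lambda\,dt\Big)\le1 .
\label{FK}
\end{equation}
The use of path integrals for two-sided bounds on eigenfunctions follows Carmona and Simon \cite{CS}.

\emph{Reduction to the reference problem.} We first show that each sector of $H_\sigma$ has at most one level below $-2E_B+c$. Cut off the two donor ground states on the scale $R$ so that their supports are disjoint. Call them $A$ and $B$, and let $\mathcal Q$ project onto $AA$, $AB$, $BA$ and $BB$. By the IMS localisation formula \cite{CFKS}, the one-electron part of $H_\sigma$ is at least $-2E_B+\Delta(1-\mathcal Q)-o(1)$.

The pair interaction is at least a non-negative function $w$, equal to $c/r_{12}$ for $r_{12}>r_0$ and zero otherwise, with $c$ chosen so that $w\le\Delta/2$. The Schwarz inequality gives $w\ge\frac12\mathcal Qw\mathcal Q-(1-\mathcal Q)w(1-\mathcal Q)$. Therefore
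\[
H_\sigma+2E_B\ge\tfrac12\Delta(1-\mathcal Q)+\tfrac12\mathcal Qw\mathcal Q-o(1).
\]
The matrix $\mathcal Qw\mathcal Q$ is diagonal, and its $AA$ and $BB$ entries are bounded away from zero. So $H_\sigma+2E_B\ge c$ on states of the sector orthogonal to $AB+\sigma BA$, as required.

Now use $\Phi_\sigma+\sigma P\Phi_\sigma$ as a trial state. Its squared norm tends to 2. With $\delta H=H_\sigma-H'_\sigma$, the operator $H_\sigma-E'_\sigma$ maps it to $(1+\sigma P)\,\delta H\,\Phi_\sigma$. Put
\[
s=d_\mu(\br_1)+d_\nu(\br_2-\bR).
\]
Equations~(\ref{tail}) and (\ref{FK}) give $|\Phi_\sigma|\le Ce^{-(1-\varepsilon)s}+|\chi|$. The bounded operator $\delta H$ has three parts.
\begin{itemize}
\item The first is supported where $|\br_1-\bR|<\varepsilon R$, and acts only on electron 1. There $d_\mu(\br_1)\ge d-C'\varepsilon R$ in every valley. In a matrix element with $P\Phi_\sigma$, electron 2 keeps its valley. It supplies a second such exponent, since $d_\nu(\br_2)+d_\nu(\br_2-\bR)\ge d$.
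\item The second is supported where $r_2<\varepsilon R$, and is treated in the same way.
\item The third is $V_c^\sigma$. On its support the valleys are coaxial and $r_{12}\le r_0$. Thus $s\ge d-C$ both before and after interchange.
\end{itemize}
It follows that
\[
\|\delta H\Phi_\sigma\|^2+|\langle\Phi_\sigma|\delta H|\Phi_\sigma\rangle|+|\langle P\Phi_\sigma|\delta H|\Phi_\sigma\rangle|=O(e^{-2d+C'\varepsilon R}),
\]
with $C'$ independent of $\varepsilon$.

Temple's inequality \cite{RS} states that the mean energy of a trial state lying below the second level exceeds the ground state energy by at most its variance divided by its distance from that level. Hence $E_\sigma-E'_\sigma=O(e^{-2d+C'\varepsilon R})$, uniformly in $\Theta$. The Hellmann-Feynman theorem now yields
\begin{equation}
J=-\frac14\int_{-1}^1\langle\Phi_\lambda|V_x\Pi|\Phi_\lambda\rangle\,d\lambda+O(e^{-2d+C'\varepsilon R}).
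\label{reduce}
\end{equation}
The first term is independent of $\Theta$. On the support of $V_x$ we have $s\ge D-C$, so this term is at most a power of $R$ times $e^{-2D}$. This proves the assertion for non-oblique directions. For an oblique direction we fix $\varepsilon$ so that the error is $O(e^{-2D-cR})$.

\emph{The correlation hole.} Let $(\mu,\nu)$ be minimal, with $|\br_1-\br_*|\le R^{2/3}$ and $r_{12}\le r_0$. We show that
\begin{equation}
\Gamma\asymp R^{-1/v_*},\qquad v_*=2E_B|\be_z+\be_y|/D .
\label{hole}
\end{equation}
Set
\[
\bp_1=\nabla d_\mu(\br_1),\qquad
\bv_1=M_\mu^{-1}\bp_1=\frac{2E_B\br_1}{d_\mu(\br_1)},\qquad
\bv_2=\frac{2E_B(\bR-\br_2)}{d_\nu(\bR-\br_2)} .
\]
The relative speed $v=|\bv_1+\bv_2|$ is $v_*+O(R^{-1/3})$, so $R^{-1/v}\asymp R^{-1/v_*}$. Write the paths as
\[
\br_1(t)=\br_1-\bv_1t+\bB_1(t),\qquad \br_2(t)=\br_2+\bv_2t+\bB_2(t).
\]
Choose $t_0=cR<t_1$ so that the straight paths cover less than half the way to the donors. Let $\tau$ be the smaller of $t_0$ and the first time at which either $|\bB_i|$ reaches $R^{2/3}$. No valley changes before $\tau$.

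Compare the process with the free law, under which the $\bB_i$ are independent Brownian motions of covariance $M_\mu^{-1}t$ and $M_\nu^{-1}t$. Since $\frac12\bp_1\cdot M_\mu^{-1}\bp_1=E_B$, the Feynman-Kac and Cameron-Martin formulas give the relative density up to $\tau$ as one factor per electron. The first factor is
\[
\exp\Big(\int_0^\tau\frac{dt}{|\br_1(t)|}\Big)
\frac{\psi_\mu(\br_1(\tau))\,e^{\bp_1\cdot\br_1(\tau)}}{\psi_\mu(\br_1)\,e^{\bp_1\cdot\br_1}}
\asymp\exp\big\{-[d_\mu(\br_1(\tau))-\bp_1\cdot\br_1(\tau)]\big\}.
\]
We have used Eq.~(\ref{tail}), together with the facts that $|\br_1(t)|\asymp R$ and that its direction changes by $O(R^{-1/3})$. The square bracket lies between $0$ and $C|\bB_1(\tau)|^2/R$. The density is therefore bounded above, and it is bounded below when both $|\bB_i(\tau)|\le C\sqrt R$. In particular, the event $\tau<t_0$ has probability $O(e^{-cR^{1/3}})$ under either law.

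Under the free law, all moments of
\[
\zeta=1+\sup_t\frac{|\bB_1(t)-\bB_2(t)|}{(1+t)^{2/3}}
\]
are finite. Once $t$ exceeds a sufficiently large multiple of $\zeta^3$, we have $|r_{12}(t)-vt|\le C\zeta t^{2/3}\le vt/2$ and $r_{12}(t)>r_0$. For these times $|V_\lambda-1/vt|\le C\zeta t^{-4/3}$. At earlier times $0\le V_\lambda\le C$. Thus
\begin{equation}
\frac1v\ln\frac R{\zeta^3}-C\le\int_0^{t_0}V_\lambda\,dt\le\frac1v\ln R+C\zeta^3 .
\label{log}
\end{equation}
The left inequality, with $V_\lambda\ge0$ after $t_0$, gives the upper bound in Eq.~(\ref{hole}).

For the lower bound, restrict to paths with $\tau=t_0$, $\zeta\le C$ and $|\bB_i(t_0)|\le C\sqrt R$, where $\zeta$ now involves only $t\le t_0$. For large $C$ these paths have probability at least $c$. By Eq.~(\ref{log}) their weight up to $t_0$ is at least $cR^{-1/v}$. They arrive at $s=D-4E_Bt_0+O(R^{2/3})$.

It remains to control later times. An electron starting from position and valley $\xi$ is found in a set $\Omega$ after any time $t$ with probability
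\[
\frac{[e^{-t(h+E_B)}1_\Omega\psi](\xi)}{\psi(\xi)}
\le C\,\frac{\|1_\Omega\psi\|_2+\|1_\Omega\psi\|_\infty}{\psi(\xi)} .
\]
This holds because the semigroup is uniformly bounded on $L^\infty$ for $t\le1$, and from $L^2$ to $L^\infty$ for $t\ge1$. By Eq.~(\ref{tail}), at any given later time the probability that either term of $s$ has grown by more than $E_Bt_0$ is $O(e^{-cR})$. Otherwise $s\le D-E_Bt_0$. In all valleys $s\ge D-Cr_{12}$, so this forces $r_{12}\ge cR$.

The conditional mean of $\int_{t_0}^{t_1}V_\lambda dt$ is therefore bounded. By Jensen's inequality, the later times cost only a constant factor. This proves Eq.~(\ref{hole}).

\emph{The exchange coupling.} Insert Eq.~(\ref{FK}) into Eq.~(\ref{reduce}). The remainder $\chi$, the non-minimal pairs and the region $|\br_1-\br_*|>R^{2/3}$ together contribute $O(e^{-2D-cR^{1/3}})$. In the remaining region, Eq.~(\ref{tail}) and $|\be_y|=|\be_z|$ give
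\[
(\Phi^0)^2\asymp R^{4(\eta-1)}e^{-2\varphi_{\mu\nu}(\br_1)},\qquad \eta=\frac D{2E_B|\be_z|}.
\]
The correlation hole supplies $\Gamma^2\asymp R^{-2/v_*}$. The integral of $V_x$ over $\br_{12}$ is a positive constant, and the Gaussian integral over $\br_1$ is of order $R^{3/2}e^{-2D}$. The total power of $R$ is
\[
4(\eta-1)-\frac2{v_*}+\frac32=\beta ,
\]
uniformly in $\lambda$. This establishes Eq.~(\ref{main}). Only the error term of Eq.~(\ref{reduce}) depends on $\Theta$, which completes the proof.

\section{Fabrication}
\label{sec:fab}

Donors placed in a common (001) plane are never oblique. Equation~(\ref{HLsafe}) thus supports the standard approximation for lithographically placed planar arrays, including the [110] arrangement of Voisin {\it et al.} \cite{Voisin}.

Implanted and randomly doped pairs sample other directions. Take $x$ as the polar axis in the wedge $n_x\ge n_y\ge n_z\ge0$, whose solid angle is $\pi/12$. At azimuth $\omega$ the polar angle extends to $\arctan(1/\cos\omega)$, and the non-oblique part is $\omega\le\arctan\gamma$. Integration shows that the oblique fraction of all directions is
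\begin{equation}
1-\frac{12}\pi\Big[\arctan\gamma-\arcsin\frac\gamma{\sqrt{2(1+\gamma^2)}}\Big].
\end{equation}
This is $0.77$ for the true mass ratio and about $0.64$ for the Kohn-Luttinger radii.

In these directions, lattice sites a bounded distance apart have asymptotically comparable couplings, and there are no interference nodes. Along [111], with $m_\perp=0.1905\,m_e$, $E_B=45.5$~meV and dielectric constant $11.9$, we have $d=1.507\kappa R$, $D=1.199\kappa R$ and $\beta\simeq-0.58$. The decay length of $J$ is $8.7$~\AA, in place of the $7.0$~\AA\ given by the single-valley exponent.

The effect is small at qubit separations. For $u_\mu=1$ one has $\Lambda\simeq7.9$~eV\,\AA$^3$. At $200$~\AA\ along [111], the leading term of Eq.~(\ref{HLclosed}) and its two images then sum to about $-10^{-5}\,\mu$eV. This is of order $10^{-3}$ of the amplitude of $S_0^2/2R$, and the two become equal only near $10^3$~\AA. There is consequently no conflict with the numerical curves of Ref.~\onlinecite{Wellard}. The new term matters sooner near interference nodes. The variational radii also understate its exponential advantage: at $200$~\AA, $e^{2(d-D)}$ is about $9$ for Eq.~(\ref{KL}) but about $350$ for the true tails.

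\section{Discussion and conclusions}

The rapidly oscillating terms in the donor exchange integrals are asymptotically negligible precisely when $n_z\le\gamma n_y$. In all other directions they determine the coupling at large separation. We have found this coupling in closed form within the Heitler-London formalism. For the exact eigenvalues of the six-valley model we have found its sign, its exponential rate and its power-law prefactor.

The theory of Gor'kov and Krotkov \cite{GK} corresponds to $V_x=0$. Equation~(\ref{main}) shows that, in oblique directions, an arbitrarily weak inter-valley repulsion changes both its decay exponent and its singlet ground state.

We have not computed the constant factor in Eq.~(\ref{main}), so the crossover distance in the correlated problem remains undetermined. Our results assume parabolic valleys, a rigid unstrained lattice and no applied fields, and they concern the exchange part of the spin interaction only. Phonon-mediated inter-valley scattering has the opposite sign to the Coulomb term \cite{Hund}. It should be included, together with screening at the inter-valley wave vector, in a quantitative prediction for real samples.

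\end{document}
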